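\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\NN}{\mathbb N}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Powers of ideals of gap-free and chordal graphs]{Linear quotients of powers of ideals associated to gap-free and chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a gap-free graph with $n$ vertices and independence number $\alpha(G)$. We prove that $I(G)^s$ has linear quotients for every $s\geq \min\{\alpha(G),12\log_2 n\}$, and for every $s\geq 2$ when $G$ is also $C_4$-free. The bound $\alpha(G)$ is sharp for each of its values. It cannot be lowered to $\reg(I(G))-1$, even when the regularity is the same over all fields. We also disprove the conjecture of Herzog, Hibi and Ohsugi on powers of vertex cover ideals of chordal graphs, and we prove it for strongly chordal graphs.
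\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph with at least one edge, and regard its vertices as the variables of $S=\Bbbk[x_1,\dots,x_n]$, where $\Bbbk$ is a field. The edges of $G$ generate the \emph{edge ideal} $I(G)$, and the products of the vertices in the vertex covers of $G$ generate the \emph{vertex cover ideal} $I(G)^{\vee}$. A monomial ideal has \emph{linear quotients} if its minimal generators can be listed as $M_1,\dots,M_r$ so that each $(M_1,\dots,M_{i-1}):M_i$ is generated by variables. Such an ideal is componentwise linear, so it has a linear resolution if it is generated in one degree \cite[Section~8.2]{HH}.

By Fr\"oberg \cite{Fr} and Herzog, Hibi and Zheng \cite{HHZ}, all powers of $I(G)$ have linear resolutions exactly when the complement $G^c$ is chordal. If even one power has a linear resolution, then $G$ is \emph{gap-free}, that is, it has no induced $2K_2$. Nevo and Peeva \cite{NP} asked whether, conversely, all high powers are linear for a gap-free graph. Linearity for all $s\geq2$ was shown by Erey \cite{Er} for $(C_4,2K_2)$-free graphs, and in \cite{Ba,BBH} for gap-free graphs that are cricket-free or locally linear. After work of Minh and Vu \cite{MV} on squares and cubes, the question was settled by Dupont Garc\'ia \cite{DG} and by H\`a \cite{Ha}. According to \cite{DG}, for gap-free $G$ the ideal $I(G)^s$ has a linear resolution if and only if $s\geq\reg(I(G))-1$.

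Less is known about linear quotients. They are known for all $s\geq 2$ for anticycles \cite{BDMS}, for the families built in \cite{EFHHKM}, and for gap-free graphs with matching number $3$ \cite{EHHKM}. The work closest to ours is that of Chau \cite{Ch}, who proved that $I(G)^s$ has linear quotients for gap-free $G$ without isolated vertices once $s\geq\max\{1,\nu(G^{\circ})\}$. Here $\nu$ is the matching number, and $G^\circ$ is obtained by replacing each vertex $v$ with $\alpha(G[N(v)])-1$ non-adjacent copies. This bound can be quadratic in $n$; for $K_{p,p}$ it equals $p(p-1)$. Hibi and Seyed Fakhari \cite{HS} raise the question whether $s\geq \reg(I(G))-1$ is already enough.

In Section~\ref{sec:edge} we attach to a gap-free graph an integer $\kappa(G)\leq\alpha(G)$, defined through its anticycles, and prove in Theorem~\ref{thm:main} that
\[
I(G)^s \text{ has linear quotients for all } s\geq \min\{\kappa(G),\ 1+6\log_2|E|\}.
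\]
The number $\kappa(G)$ never exceeds Chau's bound. It is at most $2$ for $(C_4,2K_2)$-free graphs, so the linear resolutions in \cite{Er} are upgraded to linear quotients, and the same happens for the classes of \cite{Ba,BBH} named above. The logarithmic term has the same order as the upper bound for $\reg(I(G))$ due to Dao, Huneke and Schweig \cite{DHS}. We show that the bound $\alpha(G)$ is sharp for each of its values. We then answer the question in \cite{HS} in the negative, with a graph for which $I(G)^2$ has a linear resolution over every field but does not have linear quotients (Theorem~\ref{thm:counter}).

Turning to vertex cover ideals, Francisco and Van Tuyl \cite{FV} proved that $I(G)^\vee$ is componentwise linear when $G$ is chordal, and Herzog, Hibi and Ohsugi \cite[Conjecture~2.5]{HHO} conjectured that so are all of its powers. The conjecture is known for Cohen-Macaulay chordal graphs \cite{HHO}, for trees \cite{KK} and for several other families surveyed in \cite{HV}. Erey \cite{Er} obtained linear quotients for all powers of $I(G)^\vee$ when $G$ is $(C_4,2K_2)$-free, which includes split graphs.

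In Section~\ref{sec:cover} we show that the conjecture fails for a graph on $12$ vertices, for every $s\geq2$. We also prove that all powers of $I(G)^\vee$ have linear quotients for a class of chordal graphs containing the strongly chordal, the split and the Cohen-Macaulay ones.

\section{Powers of Edge Ideals of Gap-free Graphs}\label{sec:edge}

Throughout this section $G$ is gap-free and $I=I(G)$.

\subsection{Background on Graph Theory}
We write $G[A]$ for the subgraph induced on $A$, and $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$. A vertex is \emph{simplicial} if its neighbors form a clique. By Dirac's theorem \cite{Di}, a chordal graph is complete or has two non-adjacent simplicial vertices.

An \emph{anticycle} is a set $C$ of at least $5$ vertices that induces a cycle in the complement. Two vertices of $C$ are \emph{consecutive} if they are adjacent on this cycle. The complement of a gap-free graph is chordal if and only if the graph has no anticycle.

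We say that a vertex \emph{misses} a set $A$ if it has no neighbor in $A$. The absence of gaps means that
\begin{equation}\label{eq:miss}
\text{the vertices that miss a given edge form an independent set.}
\end{equation}
Suppose that $yt$ is an edge and that $t$ misses an anticycle $C$. The non-neighbors of $y$ in $C$ miss $yt$, so there are at most two of them, and if there are two they are consecutive. Therefore
\begin{equation}\label{eq:three}
y \text{ is adjacent to three consecutive vertices of } C.
\end{equation}
The outer two of these three vertices form an edge of $G$.

\begin{definition}
If $G$ has no anticycle, put $\kappa(G)=1$. Otherwise put
\[
\kappa(G)=2+\max_C\,\bigl|\{t\in V: t \text{ misses } C \text{ and } t \text{ lies on some anticycle}\}\bigr|,
\]
where $C$ runs over the anticycles of $G$.
\end{definition}

The vertices that miss $C$, together with two consecutive vertices of $C$, form an independent set. Hence $\kappa(G)\leq\alpha(G)$. The next lemma is the source of the logarithmic bound.

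\begin{lemma}\label{lem:third}
Let $F$ be a gap-free graph on $U\cup\{x\}$, where $U\neq\emptyset$ and $x\notin U$. Give its edges non-negative weights with sum $\Phi$. Then for some $z\in U$, the edges missed by $z$ have total weight at most $\Phi/3$.
\end{lemma}

\begin{proof}
We may assume $\Phi>0$. By \eqref{eq:miss}, each edge is missed by at most one vertex of a triangle, so we may assume that $F[U]$ is triangle-free. Let $\Phi_x$ be the total weight of the edges containing $x$. A neighbor of $x$ misses none of these edges, so we may also assume $\Phi_x<2\Phi/3$. In particular $F[U]$ has an edge.

\emph{Case 1:} $F[U]^c$ is chordal. By Dirac's theorem it has two simplicial vertices that are adjacent in $F$. Neither misses an edge of $F[U]$, and each edge containing $x$ is missed by at most one of them. So one of them misses weight at most $\Phi_x/2<\Phi/3$.

\emph{Case 2:} $F[U]$ has an anticycle. Anticycles with at least $6$ vertices contain triangles, so $F[U]$ has an induced cycle $c_1c_2c_3c_4c_5$. By \eqref{eq:miss}, every edge is missed by at most two of the $c_i$. We claim that an edge $ab$ of $F[U]$ is missed by at most one. Otherwise we may assume that $c_1$ and $c_3$ miss $ab$. Then each of $c_2,c_4,c_5$ is adjacent to exactly one of $a,b$. As there are no triangles, we may assume that $c_4a$ and $c_5b$ are edges. If $c_2a$ is an edge, then $c_2$ and $c_3$ both miss $c_5b$. If $c_2b$ is an edge, then $c_1$ and $c_2$ both miss $c_4a$. Both contradict \eqref{eq:miss}, and the claim follows. The average weight missed by $c_1,\dots,c_5$ is thus at most $(\Phi+\Phi_x)/5<\Phi/3$.
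\end{proof}

\subsection{Ordering the Generators}
Fix $s\geq1$. Let $\cG_m$ be the set of products of $m$ edges, which are the minimal generators of $I^m$; thus $\cG_0=\{1\}$. For $u\in\cG_{s-1}$, let $H_u$ be the graph on $V$, with loops allowed, in which $ab$ is an edge if $uab\in I^s$. Put $N_u(a)=\{b\in V:uab\in I^s\}$. Loops are ignored when we speak of gaps, anticycles and complements of $H_u$.

Banerjee proved that $I^s:u$ is generated by quadrics, that its polarization is the edge ideal of a gap-free graph, and that every anticycle of this graph is an anticycle of $G$. Polarization turns each loop into a pendant edge, so his results take the following form. (For $s=1$ we have $H_u=G$.)

\begin{theorem}\cite[Theorem~6.1, Lemmas~6.14 and 6.15]{Ba}\label{thm:ban}
Let $u\in\cG_{s-1}$.
\begin{itemize}
\item[(i)] If $w$ is a monomial with $uw\in I^s$, then an edge or loop of $H_u$ divides $w$.
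\item[(ii)] $H_u$ is gap-free. If $a$ has a loop and $bc$ is an edge or loop of $H_u$, then $b\in N_u(a)$ or $c\in N_u(a)$.
\item[(iii)] An anticycle of $H_u$ is an anticycle of $G$, with the same edges.
\end{itemize}
\end{theorem}

Order the vertices by $x_1<\dots<x_n$. Fix a vertex $x$ and an integer $k\geq1$, and let $W$ be the set of vertices smaller than $x$. Let $\cB=\cB(x,k)$ be the set of those $u\in\cG_{s-1}$ with $\deg_xu=k-1$ whose other variables all lie in $W$. We order $\cB$ lexicographically, but allow the next variable compared to depend on the outcome so far.

\begin{definition}
A \emph{state} is a pair $(b,U)$ with $b$ a monomial and $U\subseteq W$. A \emph{rule} chooses a vertex $z\in U$ for every state with $U\neq\emptyset$. The \emph{run} of $u\in\cB$ starts in the state $(x^{k-1},W)$. At each step, the vertex $z$ chosen by the rule is \emph{queried}. If $bz$ divides $u$, then $z$ is \emph{accepted} and $b$ is replaced by $bz$. Otherwise $z$ is \emph{rejected} and removed from $U$. The run ends in the state $(u,\emptyset)$.

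We write $u'\prec u$ if, at the first step where their runs differ, $u'$ accepts and $u$ rejects. This is a total order on $\cB$. We put
\[
Z_u=\{a\in W:\text{no } u'\prec u \text{ divides } au\},\qquad A_u=Z_u\cap N_u(x).
\]
An \emph{obstruction} for the rule is a pair $(u,C)$, where $u\in \cB$ and $C\subseteq Z_u\cup\{x\}$ is an anticycle of $H_u$ that meets $A_u$.
\end{definition}

Note that a vertex $z\in W$ is accepted $\deg_z u$ times and then rejected once.

\begin{lemma}\label{lem:exchange}
Let $u\in\cB$.
\begin{itemize}
\item[(i)] If the run of $u$ rejects $a$ before some acceptance of $t$, and $au/t\in\cG_{s-1}$, then $a\notin Z_u$.
\item[(ii)] If $u'\prec u$ and $\lcm(u,u')\notin I^s$, then $\deg_au'>\deg_au$ for some $a\in W\setminus Z_u$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The monomial $au/t$ lies in $\cB$. Its run agrees with that of $u$ until $u$ rejects $a$, because the last acceptance of $t$ comes later. At that step $au/t$ accepts $a$. So $au/t\prec u$.

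(ii) Let $(b,U)$ be the state and $a$ the queried vertex at the first step where the two runs differ. Then $\deg_au'>\deg_au$. Form a graph with $\deg_v\lcm(u,u')$ numbered copies of each vertex $v$, in which copies of adjacent vertices are adjacent. It has no matching with $s$ edges. Factorizations of $u$ and $u'$ give matchings $\mu$ and $\mu'$ with $s-1$ edges, covering the first $\deg_vu$ and the first $\deg_vu'$ copies of each $v$, respectively.

The last copy of $a$ is covered by $\mu'$ only, so it is an end of an alternating path which is a component of the symmetric difference of $\mu$ and $\mu'$. Since $\mu$ cannot be augmented, the other end is covered by $\mu$ only. It is therefore a copy of a vertex $t$ with $\deg_tu>\deg_tu'$, and switching $\mu$ along the path shows that $au/t\in\cG_{s-1}$. Now $t\neq x$ and $\deg_tu>\deg_tb$, so the run of $u$ accepts $t$ after it rejects $a$. By (i), $a\notin Z_u$.
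\end{proof}

\begin{lemma}\label{lem:elim}
Suppose that the rule has no obstruction, and let $u\in\cB$. Then $A_u$ can be listed as $z_1,\dots,z_p$ so that, for each $i$, the set
\[
R_i=Z_u\setminus\bigl(\{z_1,\dots,z_{i-1}\}\cup N_u(z_i)\bigr)
\]
contains no edge and no loop of $H_u$.
\end{lemma}

\begin{proof}
Suppose that $z_1,\dots,z_{i-1}$ have been chosen. Put $Z=Z_u\setminus\{z_1,\dots,z_{i-1}\}$ and $A=Z\cap A_u$, and assume $A\neq\emptyset$. If a vertex of $A$ has a loop, it can serve as $z_i$ by Theorem~\ref{thm:ban}(ii). So assume that none has.

Let $\Gamma$ be the complement of $H_u[Z\cup\{x\}]$. Then $A$ consists of the vertices of $Z$ not adjacent to $x$ in $\Gamma$. As $H_u$ is gap-free and there is no obstruction, no induced cycle of $\Gamma$ of length at least $4$ meets $A$. Let $K$ be a connected component of $\Gamma[A]$, and let $D$ be the set of vertices outside $K$ with a $\Gamma$-neighbor in $K$. All vertices of $D$ are adjacent to $x$ in $\Gamma$. If two of them were non-adjacent, a shortest path between them through $K$ would form with $x$ an induced cycle of length at least $4$ meeting $A$. So $D$ is a clique of $\Gamma$, and consequently $\Gamma[K\cup D]$ is chordal. By Dirac's theorem it has a simplicial vertex $z_i\in K$, which is then simplicial in $\Gamma$.

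It follows that $R_i=Z\setminus N_u(z_i)$ contains no edge between distinct vertices. If $a\in Z$ has a loop, then $a\notin N_u(x)$, and Theorem~\ref{thm:ban}(ii) applied to the edge $xz_i$ gives $a\in N_u(z_i)$. So $R_i$ contains no loop either.
\end{proof}

We can now order $\cG_s$. Sorting first by the exponent of one vertex, and comparing generators along alternating paths, are also features of the proof in \cite{Ch}; the orders used after that first sorting are different.

\begin{proposition}\label{prop:criterion}
If for every pair $(x,k)$ there is a rule with no obstruction, then $I^s$ has linear quotients.
\end{proposition}

\begin{proof}
The \emph{type} of $M\in\cG_s$ is the pair $(x,k)$, where $x$ is the largest vertex dividing $M$ and $k=\deg_xM$. Let $M$ have type $(x,k)$. Removing an edge containing $x$ from a factorization of $M$ leaves an element of $\cB=\cB(x,k)$. Let $u$ be the $\prec$-first element of $\cB$ that divides $M$. Then $M=uxz$ with $z\in A_u$. Conversely, if $u\in\cB$ and $z\in A_u$, then $uxz\in\cG_s$ has type $(x,k)$. Any element of $\cB$ dividing $uxz$ divides $uz$, so $u$ is the first one. The generators of type $(x,k)$ thus correspond bijectively to the pairs $(u,z)$ with $u\in\cB$ and $z\in A_u$.

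Order $\cG_s$ by increasing $x$, then by increasing $k$, then by $u$ according to $\prec$, and finally by the position of $z$ in the list of Lemma~\ref{lem:elim}. Fix $M=uxz_i$, and let $Q$ be the colon by $M$ of the ideal generated by the earlier generators.

We claim that every $a\in W\setminus R_i$ belongs to $Q$. If $a=z_j$ with $j<i$, then $uxz_j$ precedes $M$ and divides $aM$. If $a\in N_u(z_i)$, then $uz_ia\in\cG_s$ divides $aM$, and it precedes $M$ because its exponent of $x$ is $k-1$. If $a\notin Z_u$, then some $u'\prec u$ divides $aM$. By Theorem~\ref{thm:ban}(i) applied to $u'$, some $M'\in\cG_s$ is a multiple of $u'$ and divides $aM$. Either $\deg_xM'=k-1$, or $M'$ has type $(x,k)$ and its first divisor in $\cB$ precedes $u$. In both cases $M'$ precedes $M$. This proves the claim.

Now let $M'$ be any generator preceding $M$, and put $w=M'/\gcd(M,M')$. All variables of $w$ lie in $W$, and by the claim it suffices to show that one of them is outside $R_i$. Assume that all are in $R_i$. Then no edge or loop of $H_u$ divides $z_iw$, so
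\[
uz_iw\notin I^s
\]
by Theorem~\ref{thm:ban}(i). Since $M'$ divides $Mw=x\cdot uz_iw$, we get $\deg_xM'=k$. So $M'$ has type $(x,k)$ and corresponds to a pair $(u',z')$ with $u'\preceq u$. If $u'=u$, then $w=z_j$ for some $j<i$, which is not in $R_i$. If $u'\prec u$, then $\lcm(u,u')$ divides $uz_iw$, and Lemma~\ref{lem:exchange}(ii) gives a variable outside $Z_u$ that divides $z_iw$. This is impossible, since $z_i\in Z_u$ and $R_i\subseteq Z_u$.
\end{proof}

\subsection{Linear Quotients of Powers of Edge Ideals of Gap-free Graphs}
It remains to find rules with no obstruction. The point is that an obstruction forces at least half of the accepted vertices to miss one anticycle.

\begin{lemma}\label{lem:obstruction}
Let $s\geq2$ and let $(u,C)$ be an obstruction for some rule. Then the run of $u$ has exactly $s-1$ acceptances of vertices that miss $C$ in $G$. Moreover, $G[C]$ has an edge $f$ such that no endpoint of $f$ is queried up to and including the last of these acceptances.
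\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ban}(iii), $C$ is an anticycle of $G$ with the same edges as in $H_u$. No $c\in C$ has a loop in $H_u$, by Theorem~\ref{thm:ban}(ii) applied to the edge formed by the two vertices consecutive to $c$.

Fix a factorization of $u$ into edges, and let $yt$ be one of the factors. Put $P=N(y)\cap C$ and $P'=N(t)\cap C$. By \eqref{eq:miss}, the set $C\setminus(P\cup P')$ is independent, so $P\cup P'$ is connected in the cycle $G^c[C]$. If $P$ and $P'$ were both non-empty, there would be $c\in P$ and $c'\in P'$ that are equal or consecutive. But then
\[
ucc'=\frac{u}{yt}\,(cy)(c't)\in I^s,
\]
which is impossible. So we can write $u=\prod_{i=1}^{s-1}y_it_i$, where each $y_it_i$ is an edge and each $t_i$ misses $C$. By \eqref{eq:three}, no $y_i$ misses $C$. Neither $t_i$ nor its neighbor $y_i$ can lie in $C$, so no vertex of $C$ divides $u$.

Next we show that no $t_i$ equals $x$. Choose $c\in C\cap A_u$, so that $uxc\in\cG_s$. If $x$ were among the $t_i$, then $xc\,t_1\cdots t_{s-1}$ would be a divisor of $uxc$ of degree $s+1$ supported on an independent set. A product of $s$ edges has no such divisor. Hence all $t_i$ lie in $W$, which proves the first assertion.

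Let the last of these $s-1$ acceptances be an acceptance of $t_i$. By \eqref{eq:three}, $N(y_i)\cap C$ contains an edge $f$ of $G$. The vertex $x$ is never queried, so consider an endpoint $c\neq x$ of $f$. We have $c\in Z_u$ and $cu/t_i\in\cG_{s-1}$. By Lemma~\ref{lem:exchange}(i), $c$ is not rejected before this acceptance. It is never accepted, because it does not divide $u$.
\end{proof}

We come to the main theorem. The second rule in its proof uses the weighted majority method of Littlestone and Warmuth \cite{LW}.

\begin{theorem}\label{thm:main}
Let $G=(V,E)$ be a gap-free graph on $n$ vertices with $E\neq\emptyset$. Then $I(G)^s$ has linear quotients for every
\[
s\geq\min\{\kappa(G),\ 1+6\log_2|E|\}.
\]
In particular, this holds for every $s\geq\min\{\alpha(G),12\log_2n\}$.
\end{theorem}

\begin{proof}
Fix $(x,k)$. By Proposition~\ref{prop:criterion} it suffices to give a rule with no obstruction. If $G$ has no anticycle, any rule will do, by Theorem~\ref{thm:ban}(iii). So assume that $G$ has an anticycle; then $|E|\geq5$ and $s\geq2$.

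\emph{Case 1:} $s\geq\kappa(G)$. In the state $(b,U)$, query a vertex of $U$ that lies on an anticycle of $G$ and does not divide $b$, if there is one. Otherwise query any vertex of $U$. Suppose that $(u,C)$ is an obstruction, and take $f$ as in Lemma~\ref{lem:obstruction}. An endpoint of $f$ other than $x$ is a vertex of the preferred kind at every step up to the last acceptance of a vertex missing $C$. So all these steps query vertices of the preferred kind. The $s-1$ accepted vertices that miss $C$ are therefore distinct and lie on anticycles. This gives $\kappa(G)\geq s+1$, a contradiction.

\emph{Case 2:} $s\geq1+6\log_2|E|$. In the state $(b,U)$, give each edge $e$ of $G[U\cup\{x\}]$ the weight $2^{d(e)}$, where $d(e)$ is the sum of $\deg_zb$ over the vertices $z\in W$ that miss $e$. Let $\Phi$ be the total weight. Query a vertex of $U$ that misses edges of total weight at most $\Phi/3$; it exists by Lemma~\ref{lem:third}.

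At the start of a run $\Phi\leq|E|$. A rejection does not increase $\Phi$, an acceptance multiplies it by at most $4/3$, and there are at most $2(s-1)$ acceptances. Suppose that $(u,C)$ is an obstruction, and take $f$ as in Lemma~\ref{lem:obstruction}. Just after the last acceptance of a vertex missing $C$, the edge $f$ still lies in $G[U\cup\{x\}]$ and has weight at least $2^{s-1}$. Thus
\[
2^{s-1}\leq(4/3)^{2(s-1)}|E|,\qquad\text{that is,}\qquad(9/8)^{s-1}\leq|E|.
\]
Since $(9/8)^6>2$, this contradicts the assumption on $s$.

The last sentence of the theorem follows from $\kappa(G)\leq\alpha(G)$ and $|E|<n^2/2$.
\end{proof}

Recall that $G$ is \emph{locally linear} if $(G-N[v])^c$ is chordal for every non-isolated vertex $v$. A \emph{cricket} is a triangle with two pendant edges attached at the same vertex. Part (v) below recovers the main theorem of \cite{EHHKM}.

\begin{cor}\label{cor:two}
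Let $G$ be gap-free. Then $I(G)^s$ has linear quotients for all $s\geq2$ in each of the following cases:
\textup{(i)} $G$ is $C_4$-free;
\textup{(ii)} $G$ is locally linear;
\textup{(iii)} $G$ is cricket-free;
\textup{(iv)} $\alpha(G)\leq2$;
\textup{(v)} $\nu(G)\leq3$.
\end{cor}

\begin{proof}
We must show that $\kappa(G)\leq2$. Assume instead that a vertex $t$ lies on an anticycle and misses an anticycle $C$. This already excludes (ii) and (iv). The vertex $t$ has two neighbors $y,y'$, both outside $C$. By \eqref{eq:three}, the vertices $t$, $y$ and three consecutive vertices of $C$ induce a cricket, which excludes (iii). Choose $c\in C$ adjacent to $y'$. Then $ty$, $y'c$ and two disjoint edges of $G[C\setminus\{c\}]$ form a matching, which excludes (v).

In case (i), every anticycle is an induced $5$-cycle, since longer anticycles contain an induced $C_4$. By \cite[Theorem~1.1]{BHPT}, $V$ splits into an independent set $V_1$, a clique $V_2$, and a set $V_3$ that is empty or induces a $5$-cycle, with $V_3$ completely joined to $V_2$ and having no edge to $V_1$. The vertices of $V_1$ are simplicial, and those of $V_2$ are adjacent to all other vertices of $V_2\cup V_3$. So $V_3$ is the only possible anticycle. Then $t\in C$, a contradiction.
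\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains the bound of \cite{Ch}, because $\kappa(G)\leq\max\{1,\nu(G^\circ)\}$. Indeed, let $T$ be a set of $\kappa(G)-2$ vertices that lie on anticycles and miss an anticycle $C$. Every vertex of $T\cup C$ has two non-adjacent neighbors, so it has a copy in $G^\circ$. A neighbor $y$ of a vertex of $T$ lies outside $T\cup C$ and has a neighbor in $C$, so it has at least $|N(y)\cap T|$ copies. Hence $T$ can be matched in $G^\circ$ to copies of such neighbors, and $C$ supplies two more edges.
\end{remark}

We finish the section by asking how far the exponent can be lowered. A simplicial complex $\Delta$ is \emph{flag-no-square} if it is the clique complex of its $1$-skeleton and this graph has no induced $C_4$. The complement $G_\Delta$ of the $1$-skeleton is then gap-free, $\alpha(G_\Delta)=\dim\Delta+1$, and $I(G_\Delta)$ is the Stanley-Reisner ideal of $\Delta$. The graphs in the next proof were used in \cite{CKV} to obtain large regularity.

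\begin{proposition}
For every $d\geq2$ there is a gap-free graph $G$ with $\alpha(G)=d$ such that $I(G)^s$ has linear quotients if and only if $s\geq d$.
\end{proposition}

\begin{proof}
By \cite[Corollary~19.2]{JS} there is a finite flag-no-square orientable pseudomanifold $\Delta$ of dimension $d-1$. Its top homology is non-zero, so $G=G_\Delta$ has $\reg(I(G))\geq d+1$ by Hochster's formula. By \cite[Lemma~1.4]{MV}, $\reg(I(G)^s)\geq\reg(I(G))+s-1\geq d+s$, which exceeds $2s$ when $s<d$. For $s\geq d$, apply Theorem~\ref{thm:main}.
\end{proof}

Linear quotients do not depend on the field, while regularity may. The following counterexample to the question in \cite{HS} does not rely on this difference.

\begin{theorem}\label{thm:counter}
There is a gap-free graph $G$ such that, over every field, $\reg(I(G))=3$ and $I(G)^2$ has a linear resolution, but $I(G)^s$ has linear quotients only for $s\geq3$.
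\end{theorem}

\begin{proof}
The presentation complex of $\langle g,h\mid g^5=(gh)^2,\ h^3=(gh)^2\rangle$ is $2$-dimensional and acyclic over $\mathbb Z$. Its fundamental group $\pi$ is the binary icosahedral group, of order $120$. Every finite complex of dimension at most $3$ has a flag-no-square triangulation \cite{PS}. Let $\Delta$ be such a triangulation of the presentation complex, and let $G=G_\Delta$.

No subcomplex of $\Delta$ has homology in dimension $2$ or more over any field, so $\reg(I)\leq3$ by Hochster's formula. Then $I^2$ has a linear resolution by \cite[Theorem~1.1]{MV}. The clique complex of a connected chordal graph is contractible, so $G^c$ is not chordal, and $\reg(I)=3$ by Fr\"oberg's theorem. In particular $I$ does not have linear quotients. Since $\alpha(G)=3$, Theorem~\ref{thm:main} covers $s\geq3$.

Assume that $M_1,\dots,M_r$ is a linear quotients order for $I^2$. Let $Y_i$ be the set of vertices not in $(M_1,\dots,M_{i-1}):M_i$, with $Y_1=V$. Fix a vertex $v$, put $\varphi(F)=v\prod_{a\in F}a^3$ for $F\subseteq V$, and consider the simplicial complexes
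\[
K_i=\{F\subseteq V:\varphi(F)\notin(M_1,\dots,M_i)\}.
\]
Here $K_0$ is the full simplex. Also $K_r=\Delta$, because $\varphi(F)\in I^2$ exactly when $F$ contains an edge of $G$.

Let $X_i$ be the support of $M_i/\gcd(M_i,v)$; it has at least two elements. No exponent of $M_i$ exceeds $2$, so $M_i$ divides $\varphi(F)$ if and only if $X_i\subseteq F$. In that case the support of $\varphi(F)/M_i$ is $F$ if $v\mid M_i$, and $F\cup\{v\}$ if $v\nmid M_i$. Therefore, whenever $K_{i-1}\neq K_i$, we have
\[
K_{i-1}\setminus K_i=\{F:X_i\subseteq F\subseteq Y_i\},
\]
and in addition $v\mid M_i$ or $v\in Y_i\setminus X_i$. If $X_i\neq Y_i$, then $K_{i-1}$ collapses onto $K_i$. If $X_i=Y_i$, then $v\mid M_i$, so $|X_i|\leq3$ and $K_{i-1}$ arises from $K_i$ by attaching one cell of dimension $1$ or $2$.

It follows that a contractible complex can be obtained from $\Delta$ by attaching cells of dimensions $1$ and $2$ only. By Euler characteristic, the same number $p$ of each is used. So the group
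\[
\bigl(\pi*\langle \xi_1,\dots,\xi_p\rangle\bigr)\big/\langle\!\langle\rho_1,\dots,\rho_p\rangle\!\rangle
\]
is trivial for certain words $\rho_j$. Killing $\pi$ and abelianizing shows that the matrix of exponent sums of the $\xi_i$ in the $\rho_j$ is non-singular. By the theorem of Gerstenhaber and Rothaus \cite{GR}, a system of $p$ equations in $p$ unknowns over a finite group, with non-singular exponent sum matrix, has a solution in a larger group. Hence $\pi$ embeds in the displayed group, a contradiction.
\end{proof}

\begin{remark}
It is conjectured in \cite[Conjecture~1.2]{EFHHKM} that if one power of an edge ideal has linear quotients, then so do all higher powers. Theorem~\ref{thm:main} and Fr\"oberg's theorem confirm this when $\kappa(G)\leq3$, and in particular when $\alpha(G)\leq3$. We do not settle it in general, and we do not know whether the logarithmic bound has the optimal order.
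\end{remark}

\section{Powers of Vertex Cover Ideals of Chordal Graphs}\label{sec:cover}

In this section $G$ is chordal and $J=I(G)^\vee$. For $a\in\NN^V$ and $K\subseteq V$ we write $a(K)=\sum_{v\in K}a_v$, and $e_v$ denotes the unit vector at $v$. Let
\[
P_s=\{a\in\NN^V:a(K)\leq s\text{ for every maximal clique }K\text{ of } G\},
\]
and put $m(a)=\prod_{v\in V}v^{s-a_v}$ when all $a_v\leq s$. We begin with a standard consequence of the perfection of chordal graphs.

\begin{lemma}\label{lem:cliques}
We have $m(a)\in J^s$ if and only if $a\in P_s$. The minimal generators of $J^s$ are the $m(a)$ with $a$ maximal in $P_s$.
\end{lemma}

\begin{proof}
Vertex covers are the complements of independent sets. So $m(a)\in J^s$ if and only if there are $s$ independent sets covering each $v$ at least $a_v$ times. This says that the graph obtained by replacing each $v$ with a clique of size $a_v$ is $s$-colorable. That graph is chordal, so its chromatic number equals its clique number, which is $\max_Ka(K)$. The second assertion follows because every minimal generator of $J^s$ divides $m(0)$.
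\end{proof}

\begin{theorem}\label{thm:HHO}
Let $G$ have the vertices $x_i,y_i,z_i$ for $i\in\mathbb Z/4$ and the edges
\[
x_ix_j\ (i\neq j),\qquad y_ix_i,\qquad y_ix_{i+1},\qquad y_iz_i.
\]
Then $G$ is chordal, and $(I(G)^\vee)^s$ is not componentwise linear for any $s\geq2$.
\end{theorem}

\begin{proof}
Listing the $z_i$, then the $y_i$, then the $x_i$ gives a perfect elimination order, so $G$ is chordal. Put $M=\prod_ix_i^sy_iz_i^{s-1}$. If $m(a)\in J^s$ divides $M$, then $a_{y_i}\geq s-1$ and $a_{z_i}\geq1$. The edge $y_iz_i$ forces equality in both, and then the triangle $y_ix_ix_{i+1}$ gives $a_{x_i}+a_{x_{i+1}}\leq1$. Conversely, since $s\geq2$, every such $a$ lies in $P_s$. By Lemma~\ref{lem:cliques}, the monomials of $J^s$ dividing $M$ are therefore
\[
M,\qquad M/x_i\ \ (i\in\mathbb Z/4),\qquad M/(x_1x_3),\qquad M/(x_2x_4).
\]
Let $d=\deg M-2$. The ideal generated by the degree $d$ part of $J^s$ has exactly two generators dividing $M$, and their least common multiple is $M$. It thus has a minimal first syzygy of degree $d+2$, and its resolution is not linear.
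\end{proof}

Following Farber \cite{Fa}, a graph is \emph{strongly chordal} if its vertices can be listed as $v_1,\dots,v_n$ so that, for all $i<j$ and $k<l$, the conditions $v_k,v_l\in N[v_i]$ and $v_k\in N[v_j]$ imply $v_l\in N[v_j]$. This class is closed under taking induced subgraphs, and it contains forests, block graphs and interval graphs.

\begin{lemma}\label{lem:nest}
Every non-empty set $R$ of vertices of a strongly chordal graph contains a vertex $v$ such that the sets $K\cap R$, for the maximal cliques $K$ containing $v$, form a chain.
\end{lemma}

\begin{proof}
Let $v=v_k$ be the first vertex of $R$ in a list as above. The list is a perfect elimination order, so a maximal clique $K$ with first vertex $v_i$ equals $N[v_i]\cap\{v_i,\dots,v_n\}$. If $v\in K$, then $i\leq k$, and so $K\cap R=N[v_i]\cap R$. By the defining property, these sets increase with $i$.
\end{proof}

Let $V_0$ be the set of vertices of $G$ that are neither simplicial nor adjacent to a simplicial vertex, and let $N[V_0]$ consist of $V_0$ and all its neighbors. The decomposition in the next proof is modeled on Woodroofe's shelling of chordal clutters \cite{Wo}.

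\begin{theorem}\label{thm:cover}
Let $G$ be a chordal graph such that $G[N[V_0]]$ is empty or strongly chordal. Then $(I(G)^\vee)^s$ has linear quotients for every $s\geq1$.
\end{theorem}

\begin{proof}
Call $R\subseteq V$ \emph{admissible} if each vertex of $R\setminus V_0$ lies in $N[v]$ for some $v\in R$ that is simplicial in $G$. Given an admissible $R$ and a number $c_K\in\NN$ for each maximal clique $K$ of $G$, put
\[
P=\{a\in\NN^R:a(K\cap R)\leq c_K\text{ for all }K\}.
\]
We prove by induction on $|R|$ that the maximal elements of $P$ have an order with the following property:
\begin{itemize}
\item[$(*)$] if $a'$ precedes $a$, then there are a vertex $w$ with $a'_w<a_w$ and an element $a''$ preceding $a$ with $a''\geq a-e_w$.
\end{itemize}
For $R=V$ and all $c_K=s$, property $(*)$ says that $m(a'')/\gcd(m(a''),m(a))$ is the variable $w$, and that $w$ divides $m(a')/\gcd(m(a'),m(a))$. By Lemma~\ref{lem:cliques} this gives the theorem.

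The case $R=\emptyset$ is trivial. If $R\not\subseteq V_0$, choose $v\in R$ simplicial in $G$; it lies in just one maximal clique. If $\emptyset\neq R\subseteq V_0$, choose $v$ by applying Lemma~\ref{lem:nest} to $G[N[V_0]]$, which contains every maximal clique of $G$ that meets $R$. In both cases the sets $K\cap R$ with $v\in K$ form a chain. Call a member $L$ of this chain \emph{tight} for $a$ if $a(L)=c_K$ for some $K$ with $K\cap R=L$. A maximal $a\in P$ has a tight member, since $a+e_v\notin P$. Let $L$ be the smallest one, and call $(L,a|_L)$ the \emph{class} of $a$.

No coordinate in a tight set can be increased. So the elements of a class $(L,\sigma)$ correspond to the maximal elements of the system on $R\setminus L$ with the numbers $c_K-\sigma(K\cap L)$. The set $R\setminus L$ is admissible. This is clear if $R\subseteq V_0$. Otherwise $L=N[v]\cap R$, and every simplicial vertex $v'\in L$ has $N[v']=N[v]$, so no vertex of $R\setminus L$ lies in $N[v']$. We order each class by induction, and we arrange the classes one after another by non-increasing $a_v$.

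Property $(*)$ holds within each class. Let $a$ be in the class $(L,\sigma)$, and let $a'$ be in an earlier class, so that $a'_v\geq a_v$. If $a'_w\geq a_w$ for all $w\in L$, then tightness gives $a'|_L=\sigma$, and $a'$ would be in the class of $a$. So $a'_w<a_w$ for some $w\in L\setminus\{v\}$. If a maximal clique $K$ contains $v$ but not $w$, then $K\cap R\subsetneq L$, so $a(K\cap R)<c_K$. Hence $a+e_v-e_w\in P$. Any maximal $a''\geq a+e_v-e_w$ has $a''_v>a_v$ and therefore precedes $a$. This proves $(*)$.
\end{proof}

Theorem~\ref{thm:cover} applies to all strongly chordal graphs. It also applies to split graphs and, by the description in \cite{HHZ2}, to Cohen-Macaulay chordal graphs, since for these $V_0=\emptyset$. For the graph of Theorem~\ref{thm:HHO}, the subgraph $G[N[V_0]]$ is the $4$-sun, which is one of the minimal chordal graphs that are not strongly chordal \cite{Fa}.

\begin{cor}
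Let $G$ be as in Theorem~\ref{thm:cover}, and let $d$ be the largest size of a minimal vertex cover of $G$. Then $\reg((I(G)^\vee)^s)=sd$ for all $s\geq1$.
\end{cor}

\begin{proof}
The ideal $J^s$ is componentwise linear, so its regularity is the largest degree of a minimal generator \cite[Corollary~8.2.14 and Theorem~8.2.15]{HH}. This degree is at most $sd$. If $T$ is a maximal independent set with $n-d$ elements, then $s\sum_{v\in T}e_v$ is maximal in $P_s$, and it gives a minimal generator of degree $sd$.
\end{proof}

\end{document}
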